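\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\F{\mathbb F}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\ol{\overline}
\def\fg{\mathfrak g}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\lcd}{lcd}
\def\Frob{\mathrm{Frob}}

\begin{document}
\title{The Galois version of Whipple's formula by a cross product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Long and Tu showed that Whipple's transformation between $_7F_6(1)$ and $_4F_3(1)$ is reflected in a decomposition of a five-dimensional hypergeometric Galois representation. Their proof uses the finite field Clausen formula, the evaluation of a $_3F_2$ sum at $1$, and the symmetric fourth power of an auxiliary sheaf. We give a short proof which needs none of these. The cross product in dimension three yields the decomposition up to two signs, and one elementary character sum determines both. The argument also shows that the cyclotomic field in their theorem is optimal.
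\end{abstract}
\maketitle

\section{Introduction}

\subsection{Hypergeometric data}
Identities between hypergeometric series often have counterparts for character sums and for Galois representations. The common input is a datum $HD=\{\alpha,\beta;\lambda\}$, where $\alpha=\{a_1,\dots,a_n\}$ and $\beta=\{b_1=1,b_2,\dots,b_n\}$ are lists of rational numbers. It is \emph{primitive} if no difference $a_i-b_j$ is an integer. We only need data with $\lambda=1$, $a_1=\frac12$ and $n$ even.

Let $M=\lcd(\alpha\cup\beta)$ be the least common denominator of the parameters, and let $G(M)$ be the absolute Galois group of $\Q(\zeta_M)$. Let $\F_q$ be the residue field of a prime ideal $\wp\nmid M$ of $\Z[\zeta_M]$, or a finite extension of it. Choose a generator $\omega$ of the character group of $\F_q^\times$ with $\omega(\zeta_M \bmod \wp)=\zeta_M^{-1}$, and put $A_i=\omega^{(q-1)a_i}$, $B_i=\omega^{(q-1)b_i}$. Every character is given the value $0$ at $0$, a bar denotes the inverse, and $\phi$ is the quadratic character. The period function introduced in \cite{FLRST} by Fuselier, Long, Ramakrishna, Swisher and Tu is
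\begin{equation}\label{eq:P}
\P(HD)=\sum_{x_2,\dots,x_n\in\F_q}\ol A_1(1-x_2\cdots x_n)\prod_{i=2}^n A_i(x_i)\,\ol A_iB_i(1-x_i).
\end{equation}

Fix a prime $\ell$ and identify $\ol\Q_\ell$ with $\C$. When $HD$ is primitive, the work of Katz \cite{Katz90,Katz09} gives an $(n-1)$-dimensional $\ell$-adic representation $\rho_{HD,\ell}$ of $G(M)$. In the normalization of \cite[Theorem 1]{LLT}, it satisfies
\begin{equation}\label{eq:rho}
\Tr\rho_{HD,\ell}(\Frob_\wp)=-\phi(-1)\,\P(HD)
\end{equation}
for almost all $\wp$. Here $\Frob_\wp$ is the geometric Frobenius, and whenever it appears $q$ is the norm of $\wp$. Since \eqref{eq:rho} specifies $\rho_{HD,\ell}$ only up to semisimplification, we take $\rho_{HD,\ell}$ to be semisimple. The cyclotomic character $\epsilon_\ell$ and the character $\chi_{-1}$ send $\Frob_\wp$ to $q$ and to $\phi(-1)$, respectively.

\subsection{The purpose of this paper}
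For $c,f\in\Q$, the two sides of the self-dual form of Whipple's $_7F_6(1)$ formula lead to the data
\begin{align*}
HD_1&=\left\{\{\tfrac12,c,1-c,\tfrac12,f,1-f\},\ \{1,\tfrac32-c,\tfrac12+c,1,\tfrac32-f,\tfrac12+f\};\ 1\right\},\\
HD_2&=\left\{\{\tfrac12,\tfrac12,f,1-f\},\ \{1,1,\tfrac32-c,\tfrac12+c\};\ 1\right\}.
\end{align*}
Both have $M=\lcd(\frac12,c,f)$. Put
$$a=\frac{1+2f-2c}4,\qquad b=\frac{3-2f-2c}4,\qquad N=\lcd(\tfrac12,a,b).$$
Our purpose is to give a simple proof of the decomposition \eqref{eq:LLT} below, which is Theorem 2 of \cite{LLT} by Li, Long and Tu. The proof gives it in a sharper form, valid on all of $G(M)$.

\begin{theorem}\label{thm:main}
Suppose that $HD_1$ and $HD_2$ are primitive, and let $\ell$ be any prime. Then $N=M$ or $N=2M$. Let $\psi$ be the character of $G(M)$ with kernel $G(N)$. There are $2$-dimensional representations $\pi$ and $\sigma$ of $G(M)$ such that
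\begin{equation}\label{eq:main}
\rho_{HD_2,\ell}\cong\pi\oplus\chi_{-1}\psi\epsilon_\ell,\qquad
\rho_{HD_1,\ell}\cong(\epsilon_\ell\otimes\pi)\oplus\chi_{-1}\epsilon_\ell^2\oplus\sigma .
\end{equation}
In particular,
\begin{equation}\label{eq:LLT}
\rho_{HD_1,\ell}|_{G(N)}\cong(\epsilon_\ell\otimes\rho_{HD_2,\ell})|_{G(N)}\oplus\sigma|_{G(N)}.
\end{equation}
Explicitly, $\det\sigma=\epsilon_\ell^5$, and for almost all $\wp$
\begin{equation}\label{eq:sigma}
\Tr\sigma(\Frob_\wp)=\phi(-1)\Big(q\,\P(HD_2)-\P(HD_1)+(\psi(\Frob_\wp)-1)\,q^2\Big).
\end{equation}
\end{theorem}

\begin{remark}
Our $N$ is the one used in \cite[\S3.2]{LLT}. The introduction of that paper has $\lcd(a,b)$ instead. The latter can be odd: for $(c,f)=(\frac25,\frac3{10})$ it equals $5=M/2$. Both definitions give the same field $\Q(\zeta_N)$, and hence the same statement \eqref{eq:LLT}.
\end{remark}

For $c=f=\frac12$, the corresponding character sum identity was conjectured by Koike and proved in \cite{FOP} by Frechette, Ono and Papanikolas. Other well-poised transformations over finite fields were obtained by McCarthy \cite{McCarthy}. Roberts and Rodriguez Villegas \cite[\S9]{RRV} discuss the general splitting of hypergeometric motives with a symmetry $t\mapsto1/t$. For $c=\frac12$ and certain $f$, the sign $\chi_{-1}\psi$ in \eqref{eq:main} also appears in \cite[Theorem 1.1]{GLRT} by Grove, Long, Rosen and Tu.

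\subsection{The method}
We keep two ideas from \cite{LLT}. The first is to write $\P(HD_1)$ as a twisted second moment of the trace function of a sheaf $V$ of rank three. The second is to split $V\otimes V$ into $\Alt^2V$ and $\Sym^2V$. Most of the work in \cite{LLT} goes into understanding these two squares. Over $\Q(\zeta_N)$, the finite field Clausen formula of Evans and Greene \cite{EG} (see also \cite{Otsubo} by Otsubo) expresses $V$ as a twisted symmetric square of a sheaf of rank two. The sheaf $\Sym^2V$ is then decomposed by means of a symmetric fourth power. The singular fiber of $V$ is treated separately, using Greene's summation formula \cite[Theorem 4.38]{Greene} and the duplication formula for Gauss sums.

We replace all of these steps by one observation. The sheaf $V$ is orthogonal, so the cross product gives $\Alt^2V\cong\det V\otimes V$. What remains unknown is a pair of signs, namely a constant in $\det V$ and the determinant of the singular fiber. The cohomology of $\Alt^2V$ has dimension three, and each of the three punctures contributes an obvious line to it. The trace formula therefore gives one linear equation in the two signs, and this equation has only one solution.

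Apart from standard facts on Gauss sums and on the cohomology of curves, the only result we quote is Katz's basic theorem on hypergeometric sheaves, on which \cite{LLT} also rests. The orthogonality of self-dual hypergeometric systems of odd rank is well known from \cite{BH} by Beukers and Heckman and from \cite{Katz90}. The device of reading the Frobenius action on inertia invariants from a first moment is used by Katz for Kloosterman sheaves in \cite[Chapter 7]{Katz88}.

\subsection{An example}
The following values can be computed by hand from Lemma \ref{lem:sums}, where $T$ is the sum defined in \eqref{eq:T}. The last column is the right hand side of \eqref{eq:sigma}.
$$
\begin{array}{|c|c|c|c|c|c|c|}
\hline
(c,f)&q&T(1),\dots,T(q-1)&\P(HD_1)&\P(HD_2)&\psi&\Tr\sigma\\ \hline
(1/2,1/2)&3&0,-1&-1&-1&-1&20\\ \hline
(1/2,1/2)&5&-6,-1,1,5&59&-3&1&-74\\ \hline
(1/2,1/3)&7&2,4,7,-3,-5,-6&-81&1&1&-88\\ \hline
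\end{array}
$$
These traces are the Fourier coefficients $a_3(f_{8.6.a.a})$, $a_5(f_{8.6.a.a})$ and $a_7(f_{4.6.a.a})$ of the newforms of weight $6$ identified in \cite[Theorem 5]{LLT}.

\medskip

In \S\ref{sec:prelim} we compute three character sums and recall the facts about sheaves that we need. In \S\ref{sec:Galois} we determine the two signs and prove Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

From now on $HD_1$ and $HD_2$ are primitive. In particular,
\begin{equation}\label{eq:prim}
c,\ f\notin\Z\qquad\text{and}\qquad 2c,\ 2f,\ c+f,\ c-f\notin\tfrac12+\Z .
\end{equation}

\subsection{Hypergeometric functions over finite fields}
Put $C=\omega^{(q-1)c}$, $F=\omega^{(q-1)f}$ and $D=\phi CF$. For characters $A\ne B$ and $z\in\F_q^\times$, let
$$k_{A,B}(z)=\sum_{\substack{xy=z\\ x,y\ne1}}A\Big(\frac xy\Big)\,A\ol B\Big(\frac{1-y}{1-x}\Big).$$
This is the multiplicative convolution of the two factors in \eqref{eq:P} with $(A_i,B_i)=(A,B)$ and $(\ol A,\ol B)$. It is real, as one sees by interchanging $x$ and $y$.

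Recall that the Gauss sums satisfy $\fg(X)\fg(\ol X)=X(-1)q$ for $X\neq1$ and $\fg(1)=-1$. For $Y\ne1$, the Jacobi sum $J(X,Y)=\sum_xX(x)Y(1-x)$ equals $XY(-1)\fg(X)\fg(Y)\fg(\ol{XY})/q$. Hence for every character $\chi$,
\begin{equation}\label{eq:Mellin}
\sum_{z\ne0}\chi(z)k_{A,B}(z)=J(A\chi,\ol AB)\,J(\ol A\chi,A\ol B)
=\frac{AB(-1)}q\,\fg(A\chi)\,\fg(\ol A\chi)\,\fg(B\ol\chi)\,\fg(\ol B\ol\chi).
\end{equation}
We write $k=k_{F,\phi\ol C}$ and define
\begin{equation}\label{eq:T}
T(t)=\sum_{z\neq0}\phi(1-tz)\,k(z)=\sum_{x,y\ne0,1}\phi(1-txy)\,F\Big(\frac xy\Big)D\Big(\frac{1-y}{1-x}\Big).
\end{equation}
For $r\in\Q$, let $\mu(r)=1/q$ if $r\in\frac12+\Z$, and $\mu(r)=1$ otherwise.

The second identity below is the analogue of \cite[Lemma 2]{LLT}. The third is the one that will determine the signs.

\begin{lemma}\label{lem:sums}
With $t$ running over $\F_q^\times$, we have
\begin{align}
\sum_t\phi(t)\phi(1-t)\,T(t)&=\P(HD_2),\label{eq:S2}\\
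\sum_t\phi(t)\,T(t)^2&=\P(HD_1),\label{eq:S1}\\
\sum_t\phi(1-t)\,T(t)&=-q\big(D(-1)+\mu(c)+\mu(f)\big).\label{eq:S0}
\end{align}
\end{lemma}

\begin{proof}
The identity \eqref{eq:S2} is the definition \eqref{eq:P}.

The right hand side of \eqref{eq:Mellin} is a function of $A$ times a function of $B$. So the convolution of $k_{C,\phi\ol C}$ and $k_{F,\phi\ol F}$, which occurs in $\P(HD_1)$, equals the convolution of $k$ and $k'=k_{C,\phi\ol F}$. Thus
$$\P(HD_1)=\sum_{u,z,w\ne0}\phi(1-uz/w)\,\phi(u)\phi(1-u)\,k(z)\,k'(1/w).$$
Inverting $x$ and $y$ in the definition of $k'$ gives $k'(1/w)=\phi(w)k(w)$. The substitution $u=tw$ now gives \eqref{eq:S1}.

For $z\ne0$, the quadratic sum $\sum_{t\ne0}\phi(1-t)\phi(1-tz)$ equals $-1-\phi(z)$, with an additional term $q$ when $z=1$. So the left hand side of \eqref{eq:S0} is
$$q\,k(1)-\sum_zk(z)-\sum_z\phi(z)k(z).$$
Here $k(1)=D(-1)\sum_{x\ne0,1}F^2\ol D(x)=-D(-1)$, because $F^2\ol D=\phi F\ol C$ is nontrivial by \eqref{eq:prim}. By \eqref{eq:Mellin}, the two remaining sums are $|\fg(F)\fg(\phi C)|^2/q=q\mu(c)$ and $|\fg(\phi F)\fg(C)|^2/q=q\mu(f)$.
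\end{proof}

\subsection{Hypergeometric sheaves and Galois representations}
Let $U=\P^1\smallsetminus\{0,1,\infty\}$ over $\Z[\zeta_M,1/M\ell]$, and let $j:U\to\P^1$ be the inclusion. We view lisse $\ol\Q_\ell$-sheaves on $U$ as representations of its fundamental group. The geometric fundamental group $\pi_1(U_{\ol\Q})$ is topologically generated by the usual loops $\gamma_0,\gamma_1,\gamma_\infty$, whose product is $1$. The loop $\gamma_s$ generates an inertia group $I_s$ at $s$. For a lisse sheaf $X$, the decomposition group at $s$ acts on the invariants $X^{I_s}$ through its quotient $G(M)$.

The function $T$ is the hypergeometric sum of the primitive pair $\{\frac12,f,1-f\}$, $\{1,\frac32-c,\frac12+c\}$. For this pair, after a twist to weight $0$, Katz's theorem reads as follows.

\begin{theorem}[Katz {\cite[Theorem 8.4.2]{Katz90}, \cite[\S4]{Katz09}}]\label{thm:Katz}
There is a geometrically irreducible lisse sheaf $V$ of rank $3$ on $U$, pure of weight $0$, with the following properties.
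\begin{itemize}
\item[i)] The trace of Frobenius at $t\in U(\F_q)$ is $T(t)/q$.
\item[ii)] The eigenvalues of $\gamma_0$ are $1,-e^{\pm2\pi ic}$ and those of $\gamma_\infty$ are $-1,e^{\pm2\pi if}$. Each distinct eigenvalue has a single Jordan block.
\item[iii)] The space $W=V^{I_1}$ has dimension $2$, and the trace of $\Frob_\wp$ on $W$ is $T(1)/q$ for almost all $\wp$.
\end{itemize}
\end{theorem}

The first reference proves these properties over finite fields, and the second constructs the sheaf over the cyclotomic ring. The ramification along $0,1,\infty$ is tame, so the monodromy and the inertia invariants are the same on all geometric fibers.

Suppose that $X$ is a self-dual lisse sheaf on $U$ with no nonzero geometric invariants. Then $H^i_c(U_{\ol\Q},X)=0$ for $i\ne1$. Write $H(X)$ for the $G(M)$-module $H^1_c(U_{\ol\Q},X)$. We use three standard facts, for which see \cite{SGA}. Since $U$ has Euler characteristic $-1$,
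\begin{equation}\label{eq:dim}
\dim H(X)=\operatorname{rank}X.
\end{equation}
By the Lefschetz trace formula, for almost all $\wp$,
\begin{equation}\label{eq:Lef}
\Tr(\Frob_\wp\mid H(X))=-\sum_{t\in\F_q\smallsetminus\{0,1\}}\Tr(\Frob_t\mid X).
\end{equation}
Finally, the inclusion $j_!X\subset j_*X$ gives an exact sequence of $G(M)$-modules
\begin{equation}\label{eq:bdry}
0\longrightarrow X^{I_0}\oplus X^{I_1}\oplus X^{I_\infty}\longrightarrow H(X)\longrightarrow H^1(\P^1_{\ol\Q},j_*X)\longrightarrow0 .
\end{equation}

\section{The Galois representations attached to Whipple's data}\label{sec:Galois}

\subsection{The character $\psi$}
We have $a+b=1-c$ and $a-b=f-\frac12$, so $M\mid N$. Since $2a$ and $2b$ lie in $\frac1M\Z$, also $N\mid2M$. Thus $N=M$ or $2M$. For $q\equiv1\bmod M$, the relation $a+b=1-c$ shows that $q\equiv1\bmod N$ if and only if $(q-1)b\in\Z$. As $\frac12+c+f=2-2b$, we obtain
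\begin{equation}\label{eq:psi}
\psi(\Frob_\wp)=(-1)^{2b(q-1)}=D(-1).
\end{equation}

\subsection{The cross product and the two signs}
Since $V$ is pure of weight $0$ and $T$ is real, $V$ and its dual have the same Frobenius traces. They are irreducible, hence isomorphic by the Chebotarev density theorem. By Schur's lemma the resulting invariant form is symmetric or alternating, and it is symmetric because the rank is odd. So $V$ is an orthogonal representation of dimension three, and
\begin{equation}\label{eq:cross}
\mathfrak{so}(V)\cong\Alt^2V\cong\det V\otimes V.
\end{equation}
Here $\mathfrak{so}(V)$ is the space of skew endomorphisms of $V$, with the action by conjugation.

By Theorem \ref{thm:Katz} ii), $\det\gamma_0=1$ and $\det\gamma_\infty=-1$, so $\det\gamma_1=-1$. As $\gamma_1$ fixes the plane $W$, it is a reflection and $V=W\oplus W^\perp$. The decomposition group at $1$ preserves both summands and the forms on them. Hence $\det W$ takes values in $\{\pm1\}$, and $(W^\perp)^{\otimes2}$ is trivial.

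\begin{prop}\label{prop:signs}
We have $\det W=\psi$. For almost all $\wp$ and all $t\in U(\F_q)$,
$$\Tr(\Frob_t\mid\Alt^2V)=\phi(1-t)\,T(t)/q.$$
\end{prop}

\begin{proof}
The quadratic character $\det V$ agrees on $\gamma_0$ and $\gamma_1$ with the Kummer sheaf whose trace function is $\phi(1-t)$. The two therefore differ by a character of $G(M)$ of order at most $2$. Let $\delta=\pm1$ be its value at $\Frob_\wp$, and let $d=\det(\Frob_\wp\mid W)=\pm1$. By \eqref{eq:cross},
\begin{equation}\label{eq:delta}
\Tr(\Frob_t\mid\Alt^2V)=\delta\,\phi(1-t)\,T(t)/q.
\end{equation}
In view of \eqref{eq:psi}, we must show that $\delta=1$ and $d=D(-1)$ for almost all $\wp$.

We exhibit a $G(M)$-stable line in $(\Alt^2V)^{I_s}$ for each puncture $s$. At $s=1$ take $\Alt^2W$, on which $\Frob_\wp$ acts by $d$. At $s=0$ take the line spanned by
$$\gamma_0-\gamma_0^{-1}\in\mathfrak{so}(V).$$
This element commutes with $\gamma_0$. It is nonzero, because $\gamma_0^2\ne1$ on $V$ by Theorem \ref{thm:Katz} ii) and \eqref{eq:prim}. The decomposition group at $0$ conjugates $\gamma_0$ to $\gamma_0^m$, where $m\in\widehat\Z^\times$ is given by the action on roots of unity, so that $m\equiv1\bmod M$. If $c\notin\frac12+\Z$, then $\gamma_0^M=1$ on $V$ and the line is fixed pointwise. If $c\in\frac12+\Z$, then $\gamma_0=\exp\nu$ with $\nu^3=0$. In this case $\gamma_0-\gamma_0^{-1}=2\nu$, and the line is $\ol\Q_\ell(1)$. In both cases $\Frob_\wp$ acts by $\mu(c)$. The same argument at $s=\infty$, with $\gamma_\infty=-\exp\nu$ in the second case, gives a line on which $\Frob_\wp$ acts by $\mu(f)$.

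By \eqref{eq:cross}, $\Alt^2V$ is geometrically irreducible of rank $3$. So \eqref{eq:dim} and \eqref{eq:bdry} show that $H(\Alt^2V)$ is the direct sum of these three lines. Put $\mu=\mu(c)+\mu(f)$. Computing the trace of $\Frob_\wp$ on $H(\Alt^2V)$ by \eqref{eq:Lef}, \eqref{eq:delta} and \eqref{eq:S0}, we get
$$d+\mu=\delta\,\big(D(-1)+\mu\big).$$
If $\delta=-1$, then $\mu=-(d+D(-1))/2\in\{0,\pm1\}$. This is impossible, as $\mu\in\{2,\,1+1/q,\,2/q\}$ and $q\ge3$. Hence $\delta=1$ and $d=D(-1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $L$ be the Kummer sheaf with trace function $\phi(t)$. It is unramified at $1$, and $G(M)$ acts trivially on its stalk there. The geometrically irreducible sheaves $V$ and $L\otimes V$ are not geometrically isomorphic, since their determinants differ on $\gamma_0$. Thus $L\otimes V\otimes V$ has no nonzero geometric invariants, and \eqref{eq:dim}--\eqref{eq:bdry} apply to its two summands
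$$X_-=L\otimes\Alt^2V,\qquad X_+=L\otimes\Sym^2V.$$
These have ranks $3$ and $6$. Since $\gamma_1$ is a reflection,
$$X_-^{I_1}=\Alt^2W,\qquad X_+^{I_1}=\Sym^2W\oplus(W^\perp)^{\otimes2}\cong\Sym^2W\oplus\mathbf 1,$$
of dimensions $1$ and $4$. Therefore the $G(M)$-modules
$$E_\pm=H(X_\pm)/X_\pm^{I_1}$$
both have dimension $2$. Define $\pi$ and $\sigma$ to be the semisimplifications of $\chi_{-1}\epsilon_\ell\otimes E_-$ and $\chi_{-1}\epsilon_\ell^2\otimes E_+$, respectively.

We now take traces of $\Frob_\wp$, for almost all $\wp$. Apply \eqref{eq:Lef} to $X_-$. By Proposition \ref{prop:signs} and \eqref{eq:S2},
\begin{equation}\label{eq:tr2}
\Tr E_-+\psi(\Frob_\wp)=-\frac1q\sum_{t\ne0,1}\phi(t)\phi(1-t)T(t)=-\frac{\P(HD_2)}q.
\end{equation}
Next apply \eqref{eq:Lef} to $X_-\oplus X_+=L\otimes V\otimes V$. This gives
$$\Tr E_-+\Tr E_++\Tr(W\otimes W)+1=-\frac1{q^2}\sum_{t\ne0,1}\phi(t)T(t)^2.$$
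By Theorem \ref{thm:Katz} iii), $\Tr(W\otimes W)=T(1)^2/q^2$ supplies the missing term $t=1$. So by \eqref{eq:S1},
\begin{equation}\label{eq:tr1}
\Tr E_-+\Tr E_++1=-\frac{\P(HD_1)}{q^2}.
\end{equation}
Multiply \eqref{eq:tr2} by $\phi(-1)q$ and \eqref{eq:tr1} by $\phi(-1)q^2$, and compare with \eqref{eq:rho}. A semisimple representation is determined by its traces at almost all $\Frob_\wp$, so we obtain \eqref{eq:main}. Both \eqref{eq:LLT} and \eqref{eq:sigma} follow at once.

It remains to compute $\det\sigma$. The eigenvalues of $\gamma_0$ and of $\gamma_\infty$ on $X_\pm$ are among $-1$, $\xi^{\pm1}$, $-\xi^{\pm2}$, where $\xi=e^{2\pi ic}$ and $\xi=e^{2\pi if}$, respectively. None of these is $1$, by \eqref{eq:prim}. Hence \eqref{eq:bdry} gives $E_\pm=H^1(\P^1_{\ol\Q},j_*X_\pm)$. As $X_+$ is orthogonal, Poincar\'e duality \cite{SGA} provides a perfect alternating pairing on $E_+$ with values in $\ol\Q_\ell(-1)$. Thus $\det E_+=\epsilon_\ell$ and $\det\sigma=\epsilon_\ell^5$. \qed

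\begin{remark}
The group $G(N)$ in \eqref{eq:LLT} cannot be enlarged. Indeed, $E_\pm=H^1(\P^1_{\ol\Q},j_*X_\pm)$ is pure of weight $1$ by \cite[Th\'eor\`eme 3.2.3]{Deligne}. So $\chi_{-1}\epsilon_\ell^2$ is the only constituent of $\rho_{HD_1,\ell}$ of weight $4$, while $\epsilon_\ell\otimes\rho_{HD_2,\ell}$ contains $\chi_{-1}\psi\epsilon_\ell^2$. If the second representation is a summand of the first on an open subgroup of $G(M)$, then $\psi$ is trivial on that subgroup.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BH} F. Beukers and G. Heckman, \emph{Monodromy for the hypergeometric function $_nF_{n-1}$}, Invent. Math. 95 (1989), 325--354.

\bibitem{SGA} P. Deligne, \emph{Cohomologie \'etale (SGA $4\frac12$)}, Lecture Notes in Math. 569, Springer, 1977.

\bibitem{Deligne} P. Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES 52 (1980), 137--252.

\bibitem{EG} R. Evans and J. Greene, \emph{Clausen's theorem and hypergeometric functions over finite fields}, Finite Fields Appl. 15 (2009), 97--109.

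\bibitem{FOP} S. Frechette, K. Ono and M. Papanikolas, \emph{Gaussian hypergeometric functions and traces of Hecke operators}, Int. Math. Res. Not. 2004, no. 60, 3233--3262.

\bibitem{FLRST} J. Fuselier, L. Long, R. Ramakrishna, H. Swisher and F.-T. Tu, \emph{Hypergeometric functions over finite fields}, Mem. Amer. Math. Soc. 280 (2022); arXiv:1510.02575.

\bibitem{Greene} J. Greene, \emph{Hypergeometric functions over finite fields}, Trans. Amer. Math. Soc. 301 (1987), 77--101.

\bibitem{GLRT} B. Grove, L. Long, E. Rosen and F.-T. Tu, \emph{The Explicit Hypergeometric Modularity Method III}, arXiv:2607.25173.

\bibitem{Katz88} N. M. Katz, \emph{Gauss sums, Kloosterman sums, and monodromy groups}, Ann. of Math. Stud. 116, Princeton University Press, 1988.

\bibitem{Katz90} N. M. Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Stud. 124, Princeton University Press, 1990.

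\bibitem{Katz09} N. M. Katz, \emph{Another look at the Dwork family}, in: Algebra, arithmetic, and geometry, Vol. II, Progr. Math. 270, Birkh\"auser, 2009.

\bibitem{LLT} W.-C. W. Li, L. Long and F.-T. Tu, \emph{A Whipple $_7F_6$ formula revisited}, La Matematica 1 (2022). Statements are numbered as in arXiv:2103.08858.

\bibitem{McCarthy} D. McCarthy, \emph{Transformations of well-poised hypergeometric functions over finite fields}, Finite Fields Appl. 18 (2012); arXiv:1204.4377.

\bibitem{Otsubo} N. Otsubo, \emph{Hypergeometric functions over finite fields}, Ramanujan J. 63 (2024); arXiv:2108.06754.

\bibitem{RRV} D. P. Roberts and F. Rodriguez Villegas, \emph{Hypergeometric motives}, Notices Amer. Math. Soc. 69 (2022); arXiv:2109.00027.

\end{thebibliography}
\end{document}
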